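\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\cL}{\mathcal L}

\begin{document}

\title[A gradient estimate and injective Brody curves]{A gradient estimate for H\'enon mappings and foliation by injective Brody curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $g^+$ be the Green function of a finite composition of generalized H\'enon mappings. Ahn proved that every level set $\{g^+=c\}$ with $c>0$ is foliated by dense injective Brody curves of $\PP^2$. We give a short and elementary proof. A telescoping product shows that the gradient of $g^+$ grows at most linearly on the level set. The flow of the Hamiltonian vector field of $g^+$ then parametrizes all the leaves with bounded Fubini--Study derivative.
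\end{abstract}
\maketitle

\section{Introduction}

A polynomial automorphism of $\CC^2$ of the form
$$
f_j(z,w)=(p_j(z)-a_jw,\,z),
$$
with $p_j$ monic of degree $d_j\ge2$ and $a_j\neq0$, is called a generalized H\'enon mapping. Throughout the paper, $f=f_N\circ\cdots\circ f_1$ is a composition of such mappings and $d=d_1\cdots d_N$. By Friedland and Milnor (\cite{FM}), every polynomial automorphism of $\CC^2$ with non-trivial dynamics is conjugate to such an $f$.

The points with unbounded forward orbit form an open set $U^+$, and their rate of escape is measured by the Green function $g^+$ (see Section \ref{sec:Henon}). For $c>0$, the level set $\cL_c:=\{g^+=c\}$ is a real hypersurface in $U^+$. Its complex tangent lines define its natural foliation. Hubbard and Oberste-Vorth described the leaves as follows (for compositions, see Favre (\cite{Favre})).

\begin{theorem}[Theorem 7.2 in \cite{HO}]\label{thm:HO}
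For $c>0$, every leaf of $\cL_c$ is biholomorphic to $\CC$ and dense in $\cL_c$.
\end{theorem}

Our purpose is to give a simple proof of the following stronger result of Ahn (for the terminology, see Section \ref{sec:Brody}).

\begin{theorem}[Theorem 1.2 in \cite{Ahn}]\label{thm:main}
Let $f$ be any finite composition of generalized H\'enon mappings and let $c>0$. Then $\cL_c$ has a foliation all of whose leaves are injective Brody curves in $\PP^2$ and are dense in $\cL_c$.
\end{theorem}

The only earlier approach known to us is Ahn's. In \cite{Ahn}, analytic discs in a leaf are built from Favre's normal coordinates, and the distortion of their Fubini--Study derivatives is controlled by upper and lower estimates in several regions. A Brody curve is then obtained as a limit of rescaled discs. Further arguments show that the limit avoids the line at infinity, is injective and fills the leaf. For a related result on $\partial U^+$, see \cite{Ahn2}.

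Our main idea is to use a parametrization that is available from the start. As $g^+$ is pluriharmonic on $U^+$, the vector field
\begin{equation}\label{eq:X}
X:=\left(\frac{\partial g^+}{\partial w},\,-\frac{\partial g^+}{\partial z}\right)
\end{equation}
is holomorphic there, and it is tangent to the leaves. A single upper bound shows both that its integral curves are entire and that they are Brody.

\begin{theorem}\label{thm:gradient}
For every $c>0$, there is a constant $M_c$ such that
$$
\|\partial g^+(x)\|\le M_c\sqrt{1+\|x\|^2}\qquad\text{for all }x\in\cL_c.
$$
\end{theorem}

We need no normal form, no rescaling limit and no lower bound on derivatives, and we treat all compositions and all $c>0$ at once. The only dynamical facts we quote are the basic ones in Proposition \ref{prop:basic}. In particular, Theorem \ref{thm:HO} is reproved along the way.

The contribution of this paper is Theorem \ref{thm:gradient} and its use. The flow of $X$ is known in another form: up to a constant change of speed, it is translation in the coordinates of \cite{HO} on a covering of $U^+$. These coordinates are used to study automorphisms in \cite{BPV} and \cite{MP}, following Bousch. See also Dloussky and Oeljeklaus (\cite{DO}) for vector fields on related compact surfaces. Estimating the derivative of an iterate up to an escape time is the classical route to the H\"older continuity of $g^+$ (\cite{FS}). The B\"ottcher function, its level discs and the use of roots of unity for density come from \cite{HO}. A Rouch\'e argument like that of Lemma \ref{lem:discs} is standard; compare Section 6 of \cite{CD}.

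Section \ref{sec:Henon} fixes the setting, and Section \ref{sec:gradient} contains the proof of Theorem \ref{thm:gradient}. In Section \ref{sec:Brody}, we integrate $X$. Section \ref{sec:discs} recalls the discs needed for injectivity and density, and Section \ref{sec:proof} completes the proof of Theorem \ref{thm:main}.

\subsection*{Notation}
We embed $\CC^2$ in $\PP^2$ by $(z,w)\mapsto[z:w:1]$. The symbol $\|\cdot\|$ stands for the Euclidean norm and for the associated operator norms. For a real function $u$, we write $\partial u=u_z\,dz+u_w\,dw$, so that $\|X\|=\|\partial g^+\|$. We put $\Delta_r=\{\theta\in\CC\colon|\theta|<r\}$. For a holomorphic curve $\gamma$, the Fubini--Study length of $\gamma'(\theta)$ is written $\|\gamma\|_{FS,\theta}$.

\section{Generalized H\'enon mappings}\label{sec:Henon}

For $R\ge1$, consider the open sets
$$
V^+:=\{|z|>\max(R,|w|)\}\quad\text{and}\quad V:=\{|z|>3\max(R,|w|)\}.
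$$
On $V^+$ we have $p_j(z)-a_jw=z^{d_j}(1+O(1/R))$, where the implied constant depends only on $f_j$. Hence, for large $R$,
\begin{equation}\label{eq:trap}
f_j(V^+)\subset V\subset V^+\qquad\text{for all }j,
\end{equation}
and the first coordinate of $f$ on $V^+$ has the form
\begin{equation}\label{eq:beta}
z^de^{\beta(z,w)},\qquad\text{with $\beta$ holomorphic and }|\beta|\le1/20.
\end{equation}

\begin{proposition}[See Sections 2 and 3 of \cite{BS}]\label{prop:basic}
The Green function
$$
g^+(x):=\lim_{n\to\infty}d^{-n}\log^+\|f^n(x)\|
$$
is well defined and continuous on $\CC^2$, and $g^+\circ f=d\cdot g^+$. We have $U^+=\{g^+>0\}$, and $g^+$ is pluriharmonic on this set. For all large $R$, $U^+=\bigcup_{n\ge0}f^{-n}(V^+)$.
\end{proposition}

We fix $R$ so that all of the above holds. By \eqref{eq:trap}, the open sets $f^{-n}(V)$ increase to $U^+$. So every compact subset of $U^+$ is mapped into $V$ by $f^n$ for all large $n$.

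\section{Behavior of $\partial g^+$ on the level sets $\cL_c$}\label{sec:gradient}

This section is devoted to Theorem \ref{thm:gradient}. We measure the size of a point by
$$
\rho(z,w):=\max(R,|z|,|w|).
$$

\begin{lemma}\label{lem:step}
There is a constant $A\ge1$ such that for all $j$, all $x\in\CC^2$ and $y=f_j(x)$,
\begin{enumerate}
\item[(a)] $\rho(y)\le A\rho(x)^{d_j}$;
\item[(b)] $\|Df_j(x)\|\le A\,(\rho(x)+\rho(y))$;
\item[(c)] $\|Df_j(x)\|\le A\,\rho(x)/\rho(y)$, provided that $y\notin V$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) holds because $f_j$ has degree $d_j$. Write $x=(z,w)$, $y=(z_*,z)$ and $r=\max(R,|z|)$. We have $\|Df_j(x)\|\le|p_j'(z)|+|a_j|+1$ and $p_j(z)=z_*+a_jw$. Since $\deg p_j'=\deg p_j-1$, there are constants $C,C'$ independent of $x$ with
$$
r\,\|Df_j(x)\|\le C\,(1+|p_j(z)|)\le C'(\rho(x)+\rho(y)).
$$
This gives (b), as $r\ge1$. If $y\notin V$, then $|z_*|\le3r$, so $\rho(y)\le3r\le3\rho(x)$. The same inequality now gives $\|Df_j(x)\|\le4C'\rho(x)/r\le12C'\rho(x)/\rho(y)$.
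\end{proof}

We also recall Harnack's gradient inequality. If $u$ is positive and pluriharmonic on the ball of center $y$ and radius $r$, then
\begin{equation}\label{eq:Harnack}
\|\partial u(y)\|\le u(y)/r.
\end{equation}
Indeed, for a unit vector $v$ and $0<t<r$, the number $t\,\partial u(y)(v)$ is the coefficient of $e^{i\alpha}$ in the Fourier series of the positive function $u(y+te^{i\alpha}v)$. Its modulus is therefore at most the mean value $u(y)$.

\begin{proof}[Proof of Theorem \ref{thm:gradient}]
Extend the list of factors periodically by $f_{j+N}=f_j$ and $d_{j+N}=d_j$. Given $x\in\cL_c$, put $x_0=x$, $x_n=f_n(x_{n-1})$ and $\rho_n=\rho(x_n)$.

By Lemma \ref{lem:step}(a) and $d_n\ge2$, we have $A\rho_n\le(A\rho_{n-1})^{d_n}$. Thus the sequence $\log(A\rho_n)/(d_1\cdots d_n)$ is non-increasing. Along the multiples of $N$, it tends to $g^+(x)=c$. Hence all its terms are at least $c$, and
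\begin{equation}\label{eq:size}
A\rho_n\ge\exp(2^nc)\qquad\text{for all }n\ge0.
\end{equation}

Let $m\ge1$ be the least positive integer with $x_m\in V$, and let $F=f_m\circ\cdots\circ f_1$. Apply Lemma \ref{lem:step}(c) to the first $m-1$ factors and Lemma \ref{lem:step}(b) to the last one. The product telescopes:
\begin{equation}\label{eq:telescope}
\|DF(x)\|\le A^m\,\frac{\rho_0}{\rho_{m-1}}\,(\rho_{m-1}+\rho_m).
\end{equation}

By \eqref{eq:trap}, $F^{-1}(V^+)\subset f^{-m}(V^+)\subset U^+$. So $u:=g^+\circ F^{-1}$ is positive and pluriharmonic on $V^+$, and $u(x_m)=c$. Since $x_m\in V$, the points of the ball of center $x_m$ and radius $\rho_m/3$ satisfy $|z|>2\rho_m/3>\max(R,|w|)$. This ball thus lies in $V^+$, and \eqref{eq:Harnack} gives $\|\partial u(x_m)\|\le3c/\rho_m$. From $g^+=u\circ F$, \eqref{eq:telescope} and \eqref{eq:size}, we get
$$
\|\partial g^+(x)\|\le3cA^m\left(\frac1{\rho_m}+\frac1{\rho_{m-1}}\right)\rho_0\le6cA^{m+1}\exp(-2^{m-1}c)\,\rho_0.
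$$
As $\rho_0\le R\sqrt{1+\|x\|^2}$, the theorem holds with
\[
M_c:=6cR\,\sup_{m\ge1}A^{m+1}\exp(-2^{m-1}c)<\infty.\qedhere
\]
\end{proof}

\section{Brody curves}\label{sec:Brody}

\begin{definition}
A \emph{Brody curve} in $\PP^2$ is the image of a non-constant holomorphic map $\gamma:\CC\to\PP^2$ with $\sup_{\theta\in\CC}\|\gamma\|_{FS,\theta}<\infty$. If $\gamma$ is also injective, its image is an \emph{injective Brody curve}.
\end{definition}

For a curve $\gamma=(z,w)$ in $\CC^2$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:FS}
\|\gamma\|_{FS,\theta}^2=\frac{|z'|^2+|w'|^2+|zw'-z'w|^2}{(1+|z|^2+|w|^2)^2}\le\frac{\|\gamma'(\theta)\|^2}{1+\|\gamma(\theta)\|^2}.
\end{equation}

\begin{lemma}\label{lem:flow}
For every $c>0$ and $x\in\cL_c$, there is a holomorphic map $\gamma_x:\CC\to\cL_c$ with $\gamma_x(0)=x$ and $\gamma_x'=X\circ\gamma_x$. It satisfies $\|\gamma_x\|_{FS,\theta}\le M_c$ for all $\theta\in\CC$.
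\end{lemma}

\begin{proof}
View $X$ and $iX$ as real vector fields on $U^+\subset\RR^4$. By \eqref{eq:X}, $\partial g^+(X)=0$, so each trajectory of either field stays in one level set of $g^+$. By Theorem \ref{thm:gradient} and Gr\"onwall's inequality, the trajectory is bounded on bounded time intervals. The level set is closed in $\CC^2$, so on such intervals the trajectory stays in a compact subset of $U^+$. Hence the flows $\Phi_t$ of $X$ and $\Psi_t$ of $iX$ exist on $U^+$ for all real $t$.

The two flows commute because $X$ is holomorphic. Therefore the partial derivatives of $\gamma_x(t_1+it_2):=\Phi_{t_1}(\Psi_{t_2}(x))$ are $X\circ\gamma_x$ and $iX\circ\gamma_x$. This says that $\gamma_x$ is holomorphic with $\gamma_x'=X\circ\gamma_x$. The bound follows from \eqref{eq:FS} and Theorem \ref{thm:gradient}.
\end{proof}

\begin{remark}
A reader who grants the results of \cite{HO} and \cite{Favre}, as is done in \cite{Ahn}, can stop here. By those results $g^+$ is a submersion on $U^+$, so $X$ has no zeros. Then $\gamma_x$ identifies the leaf through $x$ with $\CC/\Gamma$, where $\Gamma$ is the discrete group of periods of $\gamma_x$. Theorem \ref{thm:HO} forces $\Gamma=\{0\}$ and gives density. The next two sections only serve to make the proof independent of those results.
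\end{remark}

\section{The B\"ottcher function and a family of analytic discs}\label{sec:discs}

With $\beta$ as in \eqref{eq:beta}, define a holomorphic function on $V^+$ by
$$
\varphi:=z\exp\Big(\sum_{k\ge0}d^{-k-1}\,\beta\circ f^k\Big).
$$
The series converges uniformly and its sum has modulus at most $1/20$. On $V^+$,
\begin{equation}\label{eq:Bottcher}
|\varphi-z|\le|z|/10,\qquad\varphi\circ f=\varphi^d,\qquad\log|\varphi|=g^+.
\end{equation}
The first two relations follow from the definition. They imply the third, since $g^+=\lim d^{-n}\log|\varphi\circ f^n|$ by the first. For $s\in\CC$ with $|s|>2R$, let
$$
D_s:=\{(z,w)\colon |z-s|<|s|/2,\ |w|<|s|/2,\ \varphi(z,w)=s\}.
$$

\begin{lemma}\label{lem:discs}
The set $D_s$ is the graph of a holomorphic function of $w\in\Delta_{|s|/2}$, and $\partial\varphi/\partial z\neq0$ on $D_s$. Every $x\in V$ belongs to $D_{\varphi(x)}$.
\end{lemma}

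\begin{proof}
Fix $w$ with $|w|<|s|/2$. For $|z-s|\le|s|/2$, the point $(z,w)$ lies in $V^+$, and $|\varphi-z|\le3|s|/20<|s|/2$. By Rouch\'e's theorem, $\varphi(\cdot,w)-s$ has exactly one zero in the disc $|z-s|<|s|/2$, counted with multiplicity. This zero is simple, so it depends holomorphically on $w$.

If $x=(z,w)\in V$ and $s=\varphi(x)$, then $|s|\ge9|z|/10$. Hence $|s|>2R$, $|z-s|\le|s|/9$ and $|w|<|z|/3<|s|/2$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We first identify the leaves. By \eqref{eq:Bottcher} and Lemma \ref{lem:discs}, $\partial g^+$ has no zeros on $V$. Since $g^+\circ f=d\cdot g^+$, it has none on $U^+$. So $\cL_c$ is a smooth real hypersurface with complex tangent line $\ker\partial g^+=\CC X$, and the orbits $\gamma_x(\CC)$, $x\in\cL_c$, are the leaves of its natural foliation. Any connected smooth complex curve in $\cL_c$ is tangent to $X$, and hence lies in one leaf. In view of Lemma \ref{lem:flow}, it remains to prove that $\gamma_x$ is injective and has dense image.
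\medskip

To prove injectivity, fix $r>0$ and choose $n$ with $f^n(\gamma_x(\overline{\Delta_r}))\subset V$. On $\Delta_r$, the holomorphic function $\varphi\circ f^n\circ\gamma_x$ has constant modulus $\exp(d^nc)$, so it is equal to a constant $s$. By Lemma \ref{lem:discs}, $\gamma_x(\Delta_r)$ lies in the embedded analytic disc $\Sigma:=f^{-n}(D_s)\subset\cL_c$. The field $X$ is tangent to $\Sigma$ and has no zeros. The holomorphic $1$-form on $\Sigma$ taking the value $1$ on $X$ has a primitive $\tau$, because $\Sigma$ is simply connected. Then $(\tau\circ\gamma_x)'=1$ on $\Delta_r$, so $\gamma_x$ is injective on $\Delta_r$. As $r$ is arbitrary, $\gamma_x(\CC)$ is an injective Brody curve.
\medskip

To prove density, let $y\in\cL_c$ and let $B$ be any ball centered at $y$ with $\overline B\subset U^+$. Choose $n$ with $f^n(\overline B\cup\{x\})\subset V$, and put $h=\varphi\circ f^n$. By Lemma \ref{lem:discs}, $h$ is a submersion on $B$, so $h(B)$ is a neighborhood of $h(y)$. We have $|h(y)|=|h(x)|$, and the $d^k$-th roots of unity, $k\ge0$, are dense in the unit circle. Hence there are $y_*\in B$ and $k\ge0$ with
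$$
h(y_*)^{d^k}=h(x)^{d^k}=:s.
$$
By \eqref{eq:Bottcher}, $\varphi$ takes the value $s$ at both of the points $f^{n+k}(y_*),f^{n+k}(x)\in V$. By Lemma \ref{lem:discs}, $y_*$ and $x$ lie on the analytic disc $f^{-n-k}(D_s)\subset\cL_c$, and therefore on the same leaf. Thus $\gamma_x(\CC)$ meets $B$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ahn} T. Ahn, \emph{Generalized H\'enon mappings and foliation by injective Brody curves}, arXiv:1410.6576.

\bibitem{Ahn2} T. Ahn, \emph{Brody curves in complicated sets}, C. R. Math. Acad. Sci. Paris \textbf{353} (2015), 701--704.

\bibitem{BS} E. Bedford and J. Smillie, \emph{Polynomial diffeomorphisms of $\CC^2$: currents, equilibrium measure and hyperbolicity}, Invent. Math. \textbf{103} (1991), 69--99.

\bibitem{BPV} S. Bera, R. Pal and K. Verma, \emph{On the automorphism group of certain Short $\CC^2$'s}, arXiv:2108.07475.

\bibitem{CD} S. Cantat and R. Dujardin, \emph{Multiplier rigidity for complex H\'enon maps}, arXiv:2603.09445.

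\bibitem{DO} G. Dloussky and K. Oeljeklaus, \emph{Vector fields and foliations on compact surfaces of class $\mathrm{VII}_0$}, Ann. Inst. Fourier \textbf{49} (1999), 1503--1545.

\bibitem{Favre} C. Favre, \emph{Classification of $2$-dimensional contracting rigid germs and Kato surfaces: I}, J. Math. Pures Appl. \textbf{79} (2000), 475--514.

\bibitem{FS} J. E. Forn{\ae}ss and N. Sibony, \emph{Complex H\'enon mappings in $\CC^2$ and Fatou--Bieberbach domains}, Duke Math. J. \textbf{65} (1992), 345--380.

\bibitem{FM} S. Friedland and J. Milnor, \emph{Dynamical properties of plane polynomial automorphisms}, Ergodic Theory Dynam. Systems \textbf{9} (1989), 67--99.

\bibitem{HO} J. H. Hubbard and R. W. Oberste-Vorth, \emph{H\'enon mappings in the complex domain I: the global topology of dynamical space}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{79} (1994), 5--46.

\bibitem{MP} Mahima and R. Pal, \emph{On automorphisms of super-level sets of Green's functions of H\'enon maps}, arXiv:2608.14042.

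\end{thebibliography}

\end{document}
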